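\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\title{Asymptotic enumeration of the languages\\ of nondeterministic automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge2$, we show that the number of languages over $k$ letters accepted by nondeterministic automata with $n$ states is asymptotic to $2kn\,2^{(k-1)n^2}$. Almost every such language has a unique minimal nondeterministic automaton. In this automaton one letter acts as a cycle through all the states, with at most one extra transition, and the other letters are unconstrained.
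\end{abstract}

\section{Introduction}

A regular language has exactly one smallest deterministic automaton, so counting the languages of a given deterministic complexity amounts to counting minimal automata. This problem is well understood. Korshunov \cite{Kor} estimated the number of accessible deterministic automata, Bassino and Nicaud \cite{BN} recast his estimate in terms of Stirling numbers, and Bassino, David and Sportiello \cite{BDS} found the proportion of these automata that are minimal. One thus knows how many such languages there are and what a typical one looks like. This is the information needed for random generation and for average-case analysis.

Much less is known when size is measured by nondeterministic automata. A language can have several non-isomorphic minimal ones \cite{ADN}, and finding one is PSPACE-hard \cite{JR}. Counting automata is of little help, because almost all of them accept every word of length at least two. Domaratzki, Kisman and Shallit \cite{DKS} studied the number $G_k(n)$ of distinct languages accepted with $n$ states over $k$ letters, and proved for $k\ge2$ that
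\[
n\,2^{(k-1)n^2}\le G_k(n)\le(2n-1)\,2^{kn^2}+1 .
\]
To our knowledge these are still the best published bounds. The same gap appears in the bounds of Ishigami and Tani \cite{IT} on the VC-dimension of this class; see also \cite{KH}. The case $k=1$ is of a different, arithmetic nature \cite{PRS}, and we do not treat it.

We obtain an asymptotic equivalent of $G_k(n)$ for all $k\ge2$, and we identify the minimal automaton of almost every language counted. This brings the nondeterministic enumeration to the precision reached for deterministic automata. The typical automata turn out to be those behind the lower bounds of \cite{IT,DKS}, together with a variant that accounts for half of the languages.

The plan of the proof comes from the enumeration of graphs with forbidden subgraphs \cite{EKR,EFR}: find the approximate structure, then remove the defects one kind at a time. We owe most to the work of Balogh, Liu, Pet\v{r}\'i\v{c}kov\'a and Sharifzadeh on maximal triangle-free graphs \cite{BLPS}. We use one of their lemmas, and their way of measuring defects by disjoint paths on three vertices.

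Section~\ref{sec.stat} states the theorem and gives an informal explanation. Section~\ref{sec.struct} reduces it to four propositions, which are proved in Section~\ref{sec.proofs}. Section~\ref{sec.alg} draws some algorithmic consequences.

\section{Statement of the result}\label{sec.stat}

Fix an alphabet $\Sigma$ with $k\ge2$ letters. An \emph{automaton} consists of the state set $Q=[n]=\{1,\dots,n\}$, a Boolean $n\times n$ matrix $M_c$ for each $c\in\Sigma$, an initial set $I=\{q_0\}$ and a final set $F\subseteq Q$. The triple $(p,c,q)$ is a \emph{transition} if $M_c(p,q)=1$. For a word $w$, let $M_w$ be the Boolean product of the matrices of its letters. We write $Sw$ for the image of a set $S$ under $M_w$, and $w^{-1}T$ for the set of states whose image meets $T$. The word $w$ is accepted if $Iw$ meets $F$. The number of languages accepted by such automata is $G_k(n)$.

All estimates are for fixed $k$ and sufficiently large $n$. We write $x_+=\max(x,0)$, and $h$ for the binary entropy function. For $x\le1/2$, an $m$-element set has at most $2^{h(x)m}$ subsets of size at most $xm$.

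\begin{definition}
Let $a\in\Sigma$. An automaton is \emph{$a$-standard} if $q_0=1$, $F=\{f\}$ is a singleton, $\{i\}a=\{i+1\}$ for $i<n$, and one of the following holds:
\[
\{n\}a=\{1\};\qquad f<n\ \text{ and }\ \{n\}a=\{1,f+1\};\qquad f=n\ \text{ and }\ \{n\}a=\emptyset .
\]
The matrices of the other letters are arbitrary. We call $(n,a,f+1)$ the \emph{chord}. An automaton is \emph{standard} if it is isomorphic to an $a$-standard one for some $a$.
\end{definition}

\begin{theorem}\label{thm.main}
For every $k\ge2$ there is a constant $C_0$ such that
\[
G_k(n)=\Big(2kn+O\big(e^{C_0\sqrt{\log n}}\big)\Big)\,2^{(k-1)n^2}.
\]
For all but a fraction $n^{-1+o(1)}$ of these languages, the minimal nondeterministic automaton has $n$ states, is unique up to isomorphism, and is standard.
\end{theorem}

There are $2n\,2^{(k-1)n^2}$ $a$-standard automata, so the lower bound follows from an easy lemma.

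\begin{lemma}\label{lem.std}
Distinct $a$-standard automata accept distinct languages, and deleting a transition from one of them changes its language. For $b\ne a$, only an exponentially small fraction of them accept the language of a $b$-standard automaton.
\end{lemma}

\begin{proof}
The shortest accepted word in $a^*$ is $a^{f-1}$. If $(n,a,1)$ is present, the next one is $a^{f-1+n}$, and its only accepting path uses the whole cycle. Otherwise there is no other, and the accepting path of $a^{f-1}$ uses all $a$-transitions. For $f<n$, the word $a^{2n-1}$ is accepted exactly when the chord is present. For $c\ne a$ and $0\le i,j<n$, the word $a^ica^j$ is accepted exactly when $(i+1,c,f-j)$ is a transition, with states taken modulo $n$. This proves the first two claims.

If $M_b$ is uniformly random, then $b^2$ and $b^3$ are both accepted, except with exponentially small probability. No $b$-standard automaton accepts both.
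\end{proof}

Here is an informal reason to expect the upper bound.
\begin{enumerate}
\item The product of two dense random matrices has no zero entry. So a language reveals the entry $(p,c,q)$ of a dense letter only if some prefix leads to a small set containing $p$, and some suffix is accepted from a small set containing $q$.
\item Addressing all states in this way takes about $n$ nearly empty rows and $n$ nearly empty columns. The cheapest solution puts them all in one letter $a$, at a cost of $n^2$ bits.
\item An extra $a$-transition brings $O(\log n)$ bits, and usually hides $\Omega(n)$ bits of the other letters. Hence $a$ should trace a Hamiltonian path forwards from $q_0$, and another one backwards from a single final state.
\item The last row of the first path and the last column of the second are not needed. The entry where they cross is free, which gives $2n$ possibilities.
\end{enumerate}
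The third claim has exceptions, because a large set can shrink to a single state under a high power of $a$. The exceptions are absorbed by the error term.

\section{Structure of the proof}\label{sec.struct}

The \emph{rows} of an automaton are the sets $R(p,c)=\{p\}c$, and its \emph{columns} are the sets $C(c,q)=c^{-1}\{q\}$. We also count $I$ as a row and $F$ as a column, belonging to no letter. Rows and columns are called \emph{lines}. A \emph{non-$a$ line} is a line of a letter other than $a$. Two sets \emph{miss} each other if they are disjoint.

The sets $Iw$ are \emph{reachable} and the sets $w^{-1}F$ are \emph{co-reachable}. The \emph{mirror} of an automaton is obtained by reversing the transitions and exchanging $I$ and $F$. Until Section~\ref{sec.class} we allow $I$ to be an arbitrary set, so that every statement has a mirror version.

An automaton is \emph{saturated} if no transition can be added without changing its language. Every automaton can be extended to a saturated one with the same language.

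\begin{lemma}\label{lem.sat}
In a saturated automaton, the complement of $C(c,q)$ is the union of the reachable sets that miss it. It is also the union of the rows that miss it. The mirror statements hold for $R(p,c)$.
\end{lemma}

\begin{proof}
Suppose that $p\notin C(c,q)$ and that every reachable set containing $p$ meets $C(c,q)$. By induction on $|w|$, adding $(p,c,q)$ changes no set $Iw$, which contradicts saturation. The second claim follows because every reachable set is a union of rows.
\end{proof}

The first step shows that one letter must be sparse.

\begin{proposition}\label{prop.sparse}
For every $\delta>0$ there is $\lambda>0$ such that at most $2^{(k-1-\lambda)n^2}$ languages are accepted by an automaton in which every letter has more than $\delta n^2$ transitions.
\end{proposition}

Let $\eps>0$ be a small constant. A line is \emph{heavy} if it has at least $\eps n$ elements, and \emph{light} otherwise. An automaton is \emph{$a$-typical} if the following hold for every $c\ne a$.
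\begin{enumerate}
\item[(T1)] Fewer than $\eps n$ rows of $c$, and fewer than $\eps n$ columns of $c$, are light.
\item[(T2)] Fewer than $\eps n$ columns of $c$ miss some heavy row, and fewer than $\eps n$ rows of $c$ miss some heavy column.
\item[(T3)] For $0\le i,j\le3$, the matrix $M_{a^ica^j}$ has no all-ones rectangle with both sides at least $\eps n$.
\end{enumerate}

\begin{proposition}\label{prop.typ}
For every small $\eps$ there is $\lambda>0$ such that at most $2^{(k-1-\lambda)n^2}$ languages are accepted by an automaton that is $a$-typical for no letter $a$.
\end{proposition}

Consider an $a$-typical automaton. Let $t$ be its total number of heavy $a$-lines and light non-$a$ lines. The $a$-transitions define a bipartite graph between the light $a$-rows and the light $a$-columns. A \emph{cherry} is a path on three vertices in this graph. Fix a largest family of vertex-disjoint cherries and let $\tau$ be its size. The \emph{defect} of the automaton is $t+\tau$.

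\begin{proposition}\label{prop.defect}
There are $K$ and $\eps_0$, depending only on $k$, such that for $\eps\le\eps_0$ there are, up to isomorphism, at most $2^{(k-1)n^2-n}$ saturated $a$-typical automata of defect greater than $K$.
\end{proposition}

\begin{proposition}\label{prop.class}
Let $\eps$ be small enough in terms of $k$ and $K$. Up to isomorphism, there are at most $e^{O(\sqrt{\log n})}\,2^{(k-1)n^2}$ saturated $a$-typical automata with one initial state and defect at most $K$ that are not standard.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By the last three propositions, at most $e^{O(\sqrt{\log n})}2^{(k-1)n^2}$ languages have a saturated automaton that is not standard. Together with Lemma~\ref{lem.std}, this gives the estimate of $G_k(n)$.

Discard these languages, and those that have standard automata for two different letters. A remaining language $L$ has a single saturated automaton $A$ up to isomorphism, and $A$ is standard. Any $n$-state automaton for $L$ extends to a copy of $A$, so it equals that copy by Lemma~\ref{lem.std}. An automaton for $L$ with fewer states could be padded with isolated states, and $A$ has none.
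\end{proof}

\section{Proofs of the propositions}\label{sec.proofs}

\subsection{One letter is sparse}

We first solve an extremal problem about coarse descriptions of automata. Give each element of $[N]$ measure $1/N$. A \emph{pattern} is a family of relations $E_w\subseteq[N]^2$, indexed by the words of length $1$ and $2$, such that $E_cE_d\subseteq E_{cd}$ for all letters $c,d$. For $1\le|w|\le3$, the \emph{cell} $(w,i,j)$ is
\begin{itemize}
\item \emph{full} if $(i,j)\in E_uE_v$ for some factorization $w=uv$ into nonempty words;
\item \emph{void} if $|w|\le2$ and $(i,j)\notin E_w$;
\item \emph{open} otherwise.
\end{itemize}
Let $\omega(w,j)$ be the measure of the set of $i$ for which $(w,i,j)$ is open. Define the \emph{cost}
\[
\kappa(w,j)=\omega(w,j)\quad(|w|=3),\qquad
\kappa(w,j)=\min\Big(\omega(w,j),\sum_{d\in\Sigma}\kappa(dw,j)\Big)\quad(|w|\le2).
\]
It is the price of describing a column either directly or through its extensions to the left.

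A \emph{block column} is a pair $(c,j)$ with $c\in\Sigma$. Its \emph{support} is $\{i:(i,j)\in E_c\}$, and its \emph{size} is the measure of the support. Its cost is at most its size. Block rows $(i,c)$, with their supports, sizes and costs, are defined by mirror symmetry. Put $D_{\rm col}=\frac1N\sum_{c,j}\kappa(c,j)$, define $D_{\rm row}$ likewise, and let $D=\min(D_{\rm col},D_{\rm row})$.

\begin{lemma}\label{lem.pattern}
For every $\delta>0$ there is $\gamma>0$ such that every pattern with $D\ge k-1-\gamma$ has a letter $a$ with $|E_a|\le\delta N^2$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of patterns with $\liminf D\ge k-1$ in which every $E_a$ has density greater than $\delta$. We attach finitely many bounded parameters to each pattern, and pass to a subsequence along which they all converge. We use the same symbols for the limits.

Let $z$ be the largest cost of a block column and $y$ the largest cost of a block row. By symmetry assume $y\le z$. Fix a block column $(c,j)$ of cost $z$. Its support $H$ has measure at least $z$. Let $W_d$ be the set of $i$ such that the support of $(i,d)$ misses $H$. Let $w_d$ be its measure, and put $p_d=\kappa(dc,j)$. Then
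\[
p_d\le w_d,\qquad w:=\sum_dw_d\ge\sum_dp_d\ge z .
\]
A block row of cost $y$ gives in the same way a set $H'$ of measure at least $y$, and sets $W'_d$ of measures $w'_d$ with $\sum_dw'_d\ge y$. The relation $E_d$ avoids $W_d\times H$ and $H'\times W'_d$.

It suffices to prove that $y=z=1$ in the limit. Indeed, the density of $E_d$ is then at most $(1-w_d)(1-w'_d)$ in the limit. Choose nonnegative $v_d\le w_d$ and $v'_d\le w'_d$ with $\sum v_d=\sum v'_d=1$. Then
\[
k-1\le\sum_d(1-v_d)(1-v'_d)=k-2+\sum_dv_dv'_d .
\]
So some $v_a$ equals $1$, and the density of $E_a$ tends to $0$, a contradiction.

For a block row $r$, let $g(r)\ge0$ be $y$ minus its cost. The block rows have total measure $k$, so $D\le ky-\int g$. Let $W$ be the set of block rows $(i,d)$ with $i\in W_d$. They have size at most $1-z$, so $g\ge\rho:=(y+z-1)_+$ on $W$. Hence
\[
k-1-D\ge k-1-ky+z(y+z-1)=(k-z)(z-y)+(1-z)(k-1-2z).
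\]
For $k\ge3$ this forces $y=z=1$ in the limit.

Now let $\Sigma=\{a,b\}$. Put $e_d=w_d-p_d$ and $z_d=\max_{l\in H}\kappa(d,l)$. For $l\in H$ the support of $(d,l)$ misses $W_d$. Therefore
\begin{equation}\label{eq.col}
z_d\le\min(z,1-w_d),\qquad D\le z(z_a+z_b)+2z(1-z).
\end{equation}
We next exhibit three families of small block rows.

(A) Let $B_d$ be the set of block rows $(i,d')$ for which $(d'dc,i,j)$ is open. It has measure at least $p_d$. The set $\{l:(l,j)\in E_{dc}\}$ contains the complement of $W_d$ and a part of $W_d$ of measure $\omega(dc,j)\ge p_d$. The supports of the members of $B_d$ miss this set, so their sizes are at most $e_d$.

(B) Choose $l\in H$ with $\kappa(d,l)=z_d$. The block rows $(i,d')$ for which $(d'd,i,l)$ is open have measure at least $z_d$ and sizes at most $1-z_d$. None lies in $B_d$, because $(i,l)\in E_{d'd}$ and $(l,j)\in E_c$ make $(d'dc,i,j)$ full. Also $e_d\le w_d\le1-z_d$. So the block rows outside $W$ of size at most $1-z_d$ have measure at least $p_d+z_d-w$.

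(C) Choose nonnegative $v_d\le w'_d$ with $v_a+v_b=y$. The block rows $(i,d)$ with $i\in H'\setminus W_d$ have measure at least $y-w_d$. On them $g\ge(y-1+v_d)_+$. Each of these two lower bounds is at most $\rho$, and their sum is at least $(3y-2)_+$.

Write $g=\min(g,\rho)+(g-\rho)_+$. Bound the first term using $W$ together with (B) or (C), and the second using (A). This gives
\[
D\le2y-w\rho-\Psi-\max(\Theta,\Theta_a,\Theta_b),
\]
where
\begin{gather*}
\Psi=\max_d\,p_d\,(y-e_d-\rho)_+,\qquad \Theta_d=(p_d+z_d-w)_+\,(y+z_d-1)_+,\\
\Theta=\big(y-\max(w_a,w_b)\big)_+\,(3y-2)_+ .
\end{gather*}

Pass to the limit, where $D\ge1$. Then $y\ge1/2$, so $\rho=y+z-1$ and $\Psi=\max_dp_d(1-z-e_d)_+$. The last inequality and \eqref{eq.col} give
\begin{gather}
(z-y)+\Psi+\max(\Theta,\Theta_a,\Theta_b)\le(1-w)\rho,\label{eq.row}\\
w_d\le1-(1-z)^2/z.\label{eq.wd}
\end{gather}
If $z=1$, then $w\ge1$ and \eqref{eq.row} gives $y=1$. Suppose then that $z<1$.

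Assume first that $w\ge1$. By \eqref{eq.row}, $y=z$, $\Psi=0$ and $(w-1)\rho=0$. Thus $w_d\ge p_d+1-z$ whenever $p_d>0$. If one $p_d$ vanishes, the other letter has $w_d\ge1$, against \eqref{eq.wd}. Otherwise $w\ge2-z>1$. Then $\rho=0$, so $z=1/2$ and $w\ge3/2$, again against \eqref{eq.wd}.

Assume now that $w<1$. Name the letters so that $p_a\ge p_b$, with $e_a\le e_b$ in case of a tie. Since $e_a+e_b\le w-z$, we have $\Psi\ge p_a(1-w)$. So \eqref{eq.row} gives $p_a\le\rho$, whence $p_b\ge z-\rho=1-y$. Both $w_a$ and $w_b$ are therefore at least $1-y$, and $\Theta\ge(1-w)(3y-2)_+$. Divide \eqref{eq.row} by $1-w$ and use $p_a\ge z/2$ to get
\[
(z-y)+(3y-2)_+\le y+\frac z2-1=\frac{(z-y)+(3y-2)}2 .
\]
This forces $y=z=2/3$, with equality in all the estimates used. In particular $p_a=p_b=1/3$ and $e_a=w-z$. As $e_a\le e_b$, it follows that $w=2/3$. Moreover $\Psi=(1-w)\rho$, so $\Theta_a=\Theta_b=0$. But \eqref{eq.col} gives $z_a+z_b\ge5/6$. Some $z_d$ is then at least $5/12$, and $\Theta_d\ge1/144$. This contradiction completes the proof.
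\end{proof}

We use Szemer\'edi's regularity lemma \cite{Sze} in its version for several directed graphs (see \cite{KS,AS}). A pair of sets $(V,V')$ is \emph{$\theta$-regular} for a relation if any subsets of sizes at least $\theta|V|$ and $\theta|V'|$ span a density within $\theta$ of that of $(V,V')$. The lemma says that, given $\theta>0$ and a fixed number of relations on $[n]$, there is a partition into a bounded number $N$ of blocks, with sizes differing by at most one, in which all but $\theta N^2$ ordered pairs of blocks are $\theta$-regular for all the relations.

\begin{proof}[Proof of Proposition~\ref{prop.sparse}]
Let $\eta$ be small and $\theta=\eta^2/10$. Apply the regularity lemma to the matrices $M_w$ with $|w|\in\{1,2\}$, obtaining blocks $V_1,\dots,V_N$. Let $E_w$ consist of the regular pairs on which $M_w$ has density at least $\eta$. Then add $E_cE_d$ to $E_{cd}$, to get a pattern.

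We claim that $M_w$ has density at least $1-\eta$ on every full cell $(w,i,j)$. By symmetry let $w=cv$ with $c$ a letter, $(i,l)\in E_c$ and $(l,j)\in E_v$. All but a fraction $\theta$ of the states of $V_i$ have a set $Z$ of at least $\eta|V_l|/2$ $c$-successors in $V_l$. If $(l,j)$ is a regular pair of density at least $\eta$ for $M_v$, then $Zv$ covers all but a fraction $\theta$ of $V_j$, so the density is at least $1-2\theta$. This covers the case $|w|=2$. Otherwise $(v,l,j)$ is itself full, hence of density at least $1-2\theta$. Then $Zv$ covers all but a fraction $4\theta/\eta$ of $V_j$. As $\theta+4\theta/\eta\le\eta$, the claim follows.

So if we predict $1$ on full cells and $0$ on void cells, we make at most $2\eta n^2$ errors in each $M_w$. The partition, the pattern and the errors take at most $3k^3h(2\eta)n^2+O(n)$ bits to describe.

Unfolding the definition of $\kappa$ gives, for each $j$, a set $\mathcal W_j$ of nonempty words of length at most $3$ such that
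\[
\sum_{w\in\mathcal W_j}\omega(w,j)=\sum_c\kappa(c,j),
\]
and such that every word of length at least $3$ has a suffix in $\mathcal W_j$. With $(D_{\rm col}+o(1))n^2$ further bits we specify the sets $w^{-1}\{q\}$ for all $j$, $q\in V_j$ and $w\in\mathcal W_j$. Add $F$ and the sets $Iu$ with $|u|\le2$. These data determine every set $Ix$ by induction on $|x|$, since $q\in Ix'w$ exactly when $Ix'$ meets $w^{-1}\{q\}$. Hence they determine the language. The mirror description uses $D_{\rm row}$ instead.

Take $\gamma$ from Lemma~\ref{lem.pattern} for $\delta/2$. Take $\eta$ so small that $\eta<\delta/8$ and $3k^3h(2\eta)<\gamma/2$. If every letter has more than $\delta n^2$ transitions, then every $E_a$ has density greater than $\delta/2$, so $D<k-1-\gamma$. The language then has a description of at most $(k-1-\gamma/3)n^2$ bits.
\end{proof}

\subsection{Typical automata}

The \emph{Boolean rank} of a matrix is the least number of all-ones rectangles that cover its ones. There are at most $2^{2rn}$ matrices of Boolean rank at most $r$, and the columns of such a matrix have at most $2^r$ distinct unions. The rank of a product is at most the rank of each factor. By K\H{o}nig's theorem, a matrix of Boolean rank $r$ contains a matching of size $r$.

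\begin{proof}[Proof of Proposition~\ref{prop.typ}]
Choose $\eta$ small in terms of $\eps$ and $k$, and then $\delta$ small in terms of $\eta$. By Proposition~\ref{prop.sparse} we may assume that some letter $a$ has at most $\delta n^2$ transitions. There are at most $2^{h(\delta)n^2}$ choices for $M_a$. We may therefore exclude any event that has probability $2^{-\Omega(\eta^2n^2)}$ when the other matrices are uniformly random.

By Hoeffding's inequality and a union bound, we may assume that for $c\ne a$ every rectangle of $M_c$ with both sides at least $\eta n/3$ has density at least $1/3$. This gives (T1).

Suppose that (T2) fails, say for the columns of $c$. Choose $\lceil\eps n/2\rceil$ offending columns, and for each a heavy row that it misses. There are $2^{O(n\log n)}$ choices. Expose all entries outside these columns. Each chosen row now has at least $\eps n/2-1$ known elements, which the corresponding column must avoid. This has probability $2^{-\Omega(\eps^2n^2)}$, so we may assume (T2).

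For (T3) we count languages. Let $c,c'\ne a$ and let $v$ be any word. We claim that $M_{cvc'}$ can be described with $(2\eta+h(\eta))n^2+1$ bits. This is clear if $M_v$ has Boolean rank at most $\eta n$. Otherwise $M_v$ contains a matching of size at least $\eta n$. All but $\eta n/3$ rows of $c$ contain a third of its left ends. For each such row, all but $\eta n/3$ columns of $c'$ meet the corresponding right ends. So $M_{cvc'}$ has at most $\eta n^2$ zeros, which proves the claim.

Fix $i,j\le3$. In a word, put two consecutive non-$a$ letters in the same group if at most five $a$'s separate them. A group with several letters splits into factors $cvc'$ that contain two or three non-$a$ letters, so that $|v|\le11$. An isolated letter $c$ lies in a factor $a^ica^j$ of its own, unless it is too close to an end of the word. The language is therefore determined by
\begin{itemize}
\item $M_a$ and the matrices $M_{cvc'}$ with $c,c'\ne a$ and $|v|\le11$;
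\item the $k-1$ matrices $M_{a^ica^j}$ with $c\ne a$;
\item the sets $Iu$ and $u^{-1}F$ with $|u|\le3$.
\end{itemize}
If (T3) fails for $i,j$, one matrix in the second item takes only $(1-\eps^2)n^2+2n$ bits. The whole description then has at most $(k-1-\eps^2/2)n^2$ bits.
\end{proof}

\subsection{The defect is bounded}

Consider an $a$-typical automaton. Let $P$ be the set of states with a heavy $a$-row, and $P'$ the set of states with a heavy $a$-column. For $c\ne a$, let $\Lambda_c$ be the set of states with a light $c$-row, and $\Lambda'_c$ the set of states with a light $c$-column. Put
\[
\alpha=|P|,\quad\alpha'=|P'|,\quad\beta=\sum_{c\ne a}|\Lambda_c|,\quad\beta'=\sum_{c\ne a}|\Lambda'_c|,\quad s=\beta+\beta'-\alpha-\alpha'.
\]
Thus $t=s+2(\alpha+\alpha')$. When $k=2$ we call the other letter $b$, and write $\Lambda,\Lambda'$ without subscript.

\begin{lemma}\label{lem.facts}
For every $c\ne a$ the following hold.
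\begin{enumerate}
\item[(a)] $P\cup a^{-1}P\cup(aa)^{-1}P\subseteq\Lambda'_c$ and $P'\cup P'a\cup P'aa\subseteq\Lambda_c$. In particular $s\ge(k-2)(\alpha+\alpha')\ge0$.
\item[(b)] No $c$-transition leads from $P'\cup P'a$ to $P\cup a^{-1}P$.
\item[(c)] $P\cap P'=\emptyset$.
\item[(d)] If $k=2$, at most $s$ light rows of letters meet $P$, and at most $s$ light columns of letters meet $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A failure of (a) or (b) would join a heavy column to a heavy row, giving a rectangle forbidden by (T3). A state of $P\cap P'$ would have at least $\eps n$ $a$-predecessors, all in $\Lambda'_c$, against (T1).

For (d), a light $a$-row meeting $P$ belongs to a state of $\Lambda'\setminus P$, by (a). A light $b$-row meeting $P$ belongs to a state of $\Lambda\setminus P'$, by (b). These two sets have $s$ elements in total.
\end{proof}

We need the following result from \cite[Section~2]{BLPS}: a triangle-free graph on $m$ vertices that contains $\tau$ vertex-disjoint paths on three vertices has at most $2^{m/2-\tau/25}$ maximal independent sets. In the bipartite graph of $M_a$, a union $Z$ of $a$-rows determines a maximal independent set, made of the rows contained in $Z$ and the columns indexed outside $Z$. So there are at most $2^{n-\tau/25}$ unions of $a$-rows.

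Let $\operatorname{par}(m)=e^{O(\sqrt m)}$ be the number of integer partitions of $m$. Up to relabelling, there are $\sum_m\operatorname{par}(m)\operatorname{par}(n-m)=e^{O(\sqrt n)}$ partial injections on $n$ points.

\begin{proof}[Proof of Proposition~\ref{prop.defect}]
Call a column \emph{good} if it is heavy and meets every heavy row. We describe a saturated $a$-typical automaton in three parts. In this proof the constants in $O(n)$ depend only on $k$.

First we give $I$ and $F$, and say which lines are heavy, good, or in the chosen cherries. The $a$-transitions between light lines outside the cherries form a partial injection, which we give up to relabelling. This takes $O(n)$ bits.

Second we give the heavy $a$-lines, with $n$ bits each. We also give the light non-$a$ lines and the lines of the cherries, with $h(\eps)n$ bits each. Now $M_a$ and all light rows are known.

Third we give the remaining entries. By (T1), their number is
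\[
\sum_{c\ne a}(n-|\Lambda_c|)(n-|\Lambda'_c|)\le(k-1)n^2-(\beta+\beta')n+\eps tn .
\]
The total length is at most
\begin{equation}\label{eq.direct}
(k-1)n^2-sn+(\eps+3h(\eps))(t+\tau)n+O(n).
\end{equation}

Fix $b\ne a$ and $\lceil n/2\rceil$ good columns of $b$. They exist by (T1) and (T2). Each was charged $n-|\Lambda_b|$ bits in the third part. By Lemma~\ref{lem.sat}, the complement of a good column is a union of light rows, and this may give a shorter description. There are three cases.

Suppose that $\tau\ge100t$. There are at most $2^{n-\tau/25+\beta+1}$ unions of light rows. We save at least $\tau/25-2t-1\ge\tau/50-1$ bits on each of the chosen columns, so at least $(t+\tau)n/101-O(n)$ in all.

Suppose that $\tau<100t$ and $s\ge t/20$. Then the term $sn$ in \eqref{eq.direct} is at least $(t+\tau)n/2020$.

Suppose that $\tau<100t$ and $s<t/20$. By Lemma~\ref{lem.facts}(a), $k=2$. By symmetry assume $\alpha\ge\alpha'$, so that $\alpha\ge(t-s)/4$. By Lemma~\ref{lem.facts}(d), at most $s+1$ light rows meet $P$, counting $I$. A good column is determined by its entries outside $P$ and by which of these rows it misses. Since $P\cap\Lambda\subseteq\Lambda\setminus P'$, we have $|P\setminus\Lambda|\ge\alpha-s$. So we save at least $\alpha-2s-1\ge t/8-1$ bits per column, and at least $(t+\tau)n/1616-O(n)$ in all.

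Choose $\eps_0$ with $\eps_0+3h(\eps_0)\le1/5000$. In every case the description has at most
\begin{equation}\label{eq.defect}
(k-1)n^2-(t+\tau)n/4000+O(n)
\end{equation}
bits. Summing over $t+\tau>K$, for $K$ large enough, gives the result.
\end{proof}

If several initial states are allowed, Proposition~\ref{prop.typ} and \eqref{eq.defect} show that the number of languages is $2^{(k-1)n^2+O(n)}$. We do not determine it more precisely in that model.

\subsection{Automata of bounded defect}\label{sec.class}

From now on $I=\{q_0\}$, and all automata are saturated, $a$-typical and of defect at most $K$. A class of automata is \emph{negligible} if, for some $\gamma>0$, it has at most $2^{(k-1)n^2-\gamma n}$ members up to isomorphism. We use Landau's bound: a permutation of $m$ points has order $e^{O(\sqrt{m\log m})}$.

A state is \emph{special} if it owns a heavy $a$-line, a light non-$a$ line, or a line of a chosen cherry. Otherwise it is \emph{ordinary}. Let $X$ and $Y$ be the sets of special and of ordinary states. Then $|X|\le3K$, and $M_a$ restricts to a partial injection $\pi$ on $Y$. The \emph{special lines} are $I$, $F$ and the lines of special states. There are at most $K_1=3kK+1$ special rows, and at most $K_1$ special columns.

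A special line is \emph{crowded} if it omits fewer than $\eps n$ states. It is \emph{fixed} if it is light or crowded, and \emph{free} otherwise. The non-$a$ lines of ordinary states are also called free. The \emph{frame} of an automaton consists of $X$, $\pi$, the list of free lines, the contents of the fixed lines, and the entries that involve only special states. Up to isomorphism there are at most $2^{\xi n}$ frames, where $\xi=O(kKh(\eps))$ is as small as we wish.

The entries not given by the frame are the entries indexed by $Y$ in the free lines. Let $\phi$ be $1$ if $F$ is heavy and $0$ otherwise, and let $\chi$ be the number of crowded lines. There are $2(k-1)|X|-s+\phi-\chi$ free special lines. So the number of entries left to choose is at most
\[
(k-1)n^2+en+O(1),\qquad\text{where } e=\phi-s-\chi\le1 .
\]
We fix a frame and fill these entries uniformly at random. Frames with $e<0$ form a negligible class. An event of probability at most $2^{-2n}$ is negligible for all frames. When $e=0$, it is enough that the probability be at most $2^{-\gamma n}$ with $\gamma=\gamma(k,K)>0$, because we may take $\xi<\gamma$.

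The next lemma is close to a theorem of Poljak on ranks of matrix powers \cite{Pol}.

\begin{lemma}\label{lem.cycles}
If $M^J$ has Boolean rank greater than $n-\Delta$, then the digraph $M$ has vertex-disjoint cycles covering at least $n-\Delta-\Delta n/J$ vertices.
\end{lemma}

\begin{proof}
Take $J+1$ copies of $[n]$, with consecutive copies joined according to $M$. If $r$ vertices meet all paths from the first copy to the last, then $M^J$ has Boolean rank at most $r$. By Menger's theorem there are therefore $n-\Delta$ disjoint such paths.

They project to a multigraph on $[n]$ with $J(n-\Delta)$ edges and with in- and out-degrees at most $J$. At most $\Delta$ vertices have a surplus of out-degree, each by one. Deleting at most $\Delta$ simple paths balances all degrees. Add dummy loops to make the multigraph $J$-regular, and split it into $J$ permutations. One of them has at least $n-\Delta-\Delta n/J$ genuine edges, and these form disjoint cycles.
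\end{proof}

Call a set \emph{wide} if it equals $a^{-j}T'$, where $j\ge0$ and $T'$ contains a heavy column. An automaton is \emph{stuck} if every co-reachable set is wide, or contained in $X$, or equal to $F$. The proofs of the next two lemmas treat $I$ like any other special row, so the mirror statements hold too.

\begin{lemma}\label{lem.stuck}
The stuck automata form a negligible class.
\end{lemma}

\begin{proof}
Let $\Delta=3K+2+\lceil9/\eps\rceil$ and $J=\lceil4\Delta/\eps\rceil$. Fix $b\ne a$ and a set $B$ of $\lfloor\eps n/4\rfloor$ ordinary states. Expose everything except the $b$-entries in $B\times Y$. Then $M_a$ and $F$ are known. So is the family $\mathcal C$ of those sets $C\setminus B$, with $C$ a column, that have at least $3\eps n/4$ elements. Every heavy column contains a member of $\mathcal C$.

We construct a family $\mathcal Z$ of $2^{o(n)}$ sets, each of size at least $\eps n/4$.

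If $M_a^J$ has Boolean rank greater than $n-\Delta$, Lemma~\ref{lem.cycles} gives a permutation $\sigma$, contained in $M_a$, of a set $Q_\sigma$ that omits at most $\eps n/2$ states. Let $\mathcal Z$ consist of the sets $\sigma^{-j}(C\cap Q_\sigma)$ with $C\in\mathcal C$ and $j\ge0$. Every wide set contains one of them.

Otherwise let $j_0\le J$ be least such that $M_a^{j_0}$ has Boolean rank at most $n-\Delta$. Let $\mathcal Z$ consist of the sets $a^{-j}C$ with $C\in\mathcal C$ and $j<j_0$. By K\H{o}nig's theorem $|a^{-j}C|\ge|C|-\Delta$. Every wide set contains a member of $\mathcal Z$ or is a union of columns of $M_a^{j_0}$.

Suppose the automaton is stuck, and let $p\in B$. By Lemma~\ref{lem.sat}, either $R(p,b)$ misses a member of $\mathcal Z$, or $Y\setminus R(p,b)$ is one of at most $2^{n-\Delta+1}$ sets determined by the exposed data. This has probability at most $2^{3K+2-\Delta}$, independently for each $p\in B$. The total probability is at most $2^{-9|B|/\eps}\le2^{-2n}$.
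\end{proof}

For $c\ne a$ let $U_c=Q\setminus\Lambda_c$. A light row $R$ is \emph{private} for $p\in U_c$ if $R\cap U_c=\{p\}$. Private columns for the states of $U'_c=Q\setminus\Lambda'_c$ are defined in the same way.

\begin{lemma}\label{lem.private}
Outside a negligible class, the automata with $e=0$ have the following properties.
\begin{enumerate}
\item[(i)] Every free row meets every heavy column.
\item[(ii)] If the $a$-row of $x$ is free, then no free non-$a$ row contains $x$.
\item[(iii)] If $\chi=0$, then for every $c\ne a$ each state of $U_c$ has a private row.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A heavy column is free or crowded. A free row misses a given one with probability at most $(3/4)^{|Y|-2}$.

(ii) Suppose that a free non-$a$ row $R$ contains $x$. At least $n/2$ ordinary states $q$ lie in no light special column. If such a $q$ is not in $R$, then Lemma~\ref{lem.sat} and (i) put it in a light column that misses $R$. This column can only be $C(a,\pi(q))$, so $\pi(q)$ is defined and $(x,a,\pi(q))$ is not a transition. Each $q$ thus excludes a value of one or two random entries, and these entries are different for different $q$. The probability is at most $(3/4)^{n/2}$ for each of the $O(n)$ choices of $R$ and $x$.

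(iii) Since $P'\cap U_c=\emptyset$, the frame determines the intersections of the light rows with $U_c$. Suppose that $p\in U_c$ has no private row, and choose $p$ ordinary if possible. From each light row containing $p$, pick another element of $U_c$. Let $Z$ be the set of picked states.

We claim that $|Z|\le3K+2K_1$. At most $3K$ of its elements are special, and at most $K_1$ were picked in special rows. Any other element $q$ is ordinary and lies with $p$ in the $a$-row of an ordinary state. Then $p$ is special, so $q$ has a private row by the choice of $p$. That row must be special, so there are at most $K_1$ such $q$.

For $q\in Y$, the column $C(c,q)$ meets all heavy rows by the mirror of (i). If it contains $Z$, it meets every row containing $p$, so it contains $p$ by Lemma~\ref{lem.sat}. As $\chi=0$, the entries involved are random. The probability that this holds for all $q\in Y$ is at most $(1-2^{-|Z|-1})^{|Y|}$.
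\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.class}]
Discard the frames with $e<0$, and the negligible classes of Lemmas~\ref{lem.stuck} and \ref{lem.private} and of their mirrors. Then $0\le s\le\phi\le1$. We begin with three remarks.

First, if $T$ is wide then so is $a^{-1}T$. For $c\ne a$, the set $c^{-1}T$ is wide whenever $T\not\subseteq\Lambda'_c$. So, when $F$ is heavy, the automaton is stuck if all its light non-$a$ columns are empty. For $k=2$ and $F$ heavy, it is also stuck if no transition enters $\Lambda'$ from outside.

Second, suppose that every state other than $q_0$ is the whole of some $a$-row. Then $M_a$ has the following form.
\begin{quote}
$(\star)$ The states are partitioned into a path from $q_0$ to a state $x$ and some cycles. Every $p\ne x$ has a single $a$-successor $p^+$, which follows it on the path or on its cycle. The row $R=R(x,a)$ is arbitrary.
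\end{quote}
We write $p^-$ for the state that precedes $p\ne q_0$, and $m$ for the number of states on the cycles.

Third, since $\operatorname{par}(m)=e^{O(\sqrt m)}$,
\begin{equation}\label{eq.sum}
\sum_{m,\ell\ge0}(m+1)\operatorname{par}(m)\min\big\{1,\,O(n^2)\,2^{-(m+\ell)/3}\big\}=e^{O(\sqrt{\log n})}.
\end{equation}

\medskip\noindent\textbf{Case 1: $s=0$ and $\phi=1$.}
We show that this case does not occur. There must be a light non-$a$ column, so Lemma~\ref{lem.facts}(a) gives $k=2$, $\Lambda=P'$ and $\Lambda'=P\ne\emptyset$. By Lemma~\ref{lem.facts}(d), no light row other than $I$ meets $P$, and no light column meets $P'$. By Lemma~\ref{lem.sat} and (T2), the $b$-row of every state of $P\setminus\{q_0\}$ is crowded. So is the $b$-column of every state of $P'$.

If there is no such state, then $P=\{q_0\}$ and $\Lambda=\emptyset$. The set $Ia$ and all $b$-rows are heavy, so the mirror is stuck. Otherwise there is exactly one such state, because $e\ge0$. Then $e=0$ and the $a$-rows of $P$ are free. By Lemma~\ref{lem.private}(ii), no free $b$-row meets $P$. Hence every transition into $P=\Lambda'$ starts in $P$, and the automaton is stuck.

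\medskip\noindent\textbf{Case 2: $s=0$ and $\phi=0$.}
Here $e=\chi=0$. Suppose that $t>0$. Then $k=2$, $\Lambda=P'$ and $\Lambda'=P$. Lemmas~\ref{lem.facts}(d) and \ref{lem.private}(iii) give $P\subseteq\{q_0\}$ and $P'\subseteq F$.

If $P=\{q_0\}$, the light $b$-rows are empty, by Lemma~\ref{lem.facts}(b) and the mirror of Lemma~\ref{lem.private}(ii). As $Ia$ is heavy, the mirror is stuck. If $P=\emptyset$, then $F$ meets $P'$, so $a^{-1}F$ is wide. As all $b$-columns are heavy, the automaton is stuck.

Therefore $t=0$, and private lines are singletons. So $(\star)$ holds, and every state is the whole of an $a$-column or of $F$. If $p\in R\setminus\{q_0\}$, the only $a$-column containing $p^-$ is $\{p^-,x\}$, so $F=\{p^-\}$. If $q_0\notin R$, no $a$-column equals $\{x\}$, so $F=\{x\}$. Three possibilities remain:
\[
\text{(2a)}\ R=\emptyset,\ F=\{x\};\qquad\text{(2b)}\ R=\{q_0\};\qquad\text{(2c)}\ R=\{q_0,p\},\ p\ne q_0,\ F=\{p^-\}.
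\]
In each we fix $M_a$ and $F$, and draw all $(k-1)n^2$ other entries at random. Fix also a letter $b\ne a$.

In (2a) the automaton is standard if $m=0$. In general, let $\sigma$ be the permutation induced by $a$ on the union $Z$ of the cycles. A reachable set that meets $Z$ contains $\sigma^j(R'\cap Z)$ for some $j$ and some non-$a$ row $R'$. By Lemma~\ref{lem.sat}, the column $C(b,q_0)$ either contains $Z$ or misses one of these sets. Its entries are independent of the sets $R'\cap Z$, since $q_0\notin Z$. The probability is at most
\[
2^{-m}+kn\operatorname{ord}(\sigma)(3/4)^m=O(n)\,2^{-m/3}.
\]
There are $\operatorname{par}(m)$ choices of $M_a$ up to isomorphism. By \eqref{eq.sum}, this family has at most $e^{O(\sqrt{\log n})}2^{(k-1)n^2}$ members.

In (2b) and (2c), closing the path gives a permutation $\sigma$ of $Q$ contained in $M_a$. Except with probability $2^{o(n)}(3/4)^n$, no non-$a$ line equals $Q$, and
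\begin{equation}\label{eq.rot}
\text{every non-$a$ column meets $\sigma^j(R')$, for all $j$ and all non-$a$ rows $R'$.}
\end{equation}
By Lemma~\ref{lem.sat}, the complement of each non-$a$ column is then a union of sets $Ia^i$. Likewise the complement of each non-$a$ row is a union of sets $a^{-j}F$. In particular $F\ne\emptyset$, and every state lies in some $Ia^i$.

In (2b) it follows that $\sigma$ is a single cycle. If $|F|=1$ the automaton is standard. If $|F|\ge2$, at most $2^{n-2}$ unions of rotations of $F$ contain $F$, and at most $2^{n-1}$ do not. The $b$-rows all have the required form with probability at most $(3/4)^n$, which is negligible.

In (2c) the automaton is standard if $\sigma$ is a single cycle. Otherwise $\sigma$ has exactly two cycles, of lengths $n_1$ and $n_2$, through $q_0$ and $p$ respectively. The mirror has the same form with the two cycles exchanged, so assume $n_1\le n_2$. Let $p\in Ia^i$. If $n_1$ divides $i$, then $q_0\in Ia^i$. If not, then $n_1<n_2$, and the path to $p$ makes at least one full turn of the second cycle. Entering that cycle $n_1$ steps later shows that $Ia^i$ contains $p'=\sigma^{-n_1}(p)\ne p$. So every $b$-column that contains $q_0$ and $p'$ contains $p$. This has probability at most $(7/8)^n$, which is negligible.

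\medskip\noindent\textbf{Case 3: $s=1$ and $\phi=1$.}
Again $e=\chi=0$. The automaton is not stuck, so there are a letter $b\ne a$ and a wide set $T$ with
\[
T\subseteq\Lambda'_b,\qquad b^{-1}T\ne\emptyset,\qquad T=a^{-j}T',\qquad T'\supseteq C,
\]
where $C$ is a heavy column. As $|T|\le3K$, we have $j\ge1$, and moreover:
\begin{quote}
$(\dagger)$ Every family of disjoint cycles of $M_a$ leaves at least $\eps n/2$ states uncovered.
\end{quote}
We distinguish two situations.

\smallskip\noindent\emph{Case 3a: $k\ge3$, or $k=2$ with $\Lambda=P'$ and $\Lambda'=P\cup\{v\}$, $v\notin P$.}
We first show that $P=P'=\emptyset$.

Let $k\ge3$ and suppose that $P\cup P'\ne\emptyset$. Then $k=3$, this set is a single state, and the only light non-$a$ lines are the two that Lemma~\ref{lem.facts}(a) assigns to it. If the state is in $P'$, there is no light non-$a$ column. If it is in $P$, the light non-$a$ columns are empty by Lemma~\ref{lem.private}(ii). Either way the automaton is stuck.

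Let $k=2$. The $b$-columns of $P$ are empty, by Lemmas~\ref{lem.facts}(b) and \ref{lem.private}(ii). So $v\in T$. All $a$-successors of $P'$ lie in $\Lambda=P'$. Hence $v\notin P'$, for otherwise $T$ would contain a heavy $a$-column.

Suppose that $x'\in P'$. Both columns of $x'$ are heavy, and the only light column that can contain $x'$ is $C(b,v)$. This column is then private for $x'$, so it lies in $\Lambda'\cup\{x'\}\subseteq X$. Its two preimages are wide, so the automaton is stuck. Thus $P'=\Lambda=\emptyset$, and Lemma~\ref{lem.private}(iii) gives $(\star)$. In particular $P\subseteq\{x\}$. By $(\dagger)$ the path is long. If $P=\{x\}$, Lemma~\ref{lem.facts}(a) puts its last three states in $\Lambda'$, which has only two elements. So $P=\emptyset$.

For every $k$, there is now a single light non-$a$ line. It is a column $C(b,v)$, we have $T=\{v\}$, and $(\star)$ holds. Write $T=a^{-1}T''$. By $(\dagger)$, $q_0\notin R$, so each $p\in R$ has the two $a$-predecessors $x$ and $p^-$. Since $T$ is a singleton, $T''$ misses $R$. Hence $v\ne x$ and $v^+\notin R$.

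No $a$-column is then private for $x\in U'_b$. So $C(b,v)$ is private for $x$, and equals $\{x\}$ or $\{x,v\}$. If $p\in R$, the state $p^-\ne v$ would have no private column. So $R=\emptyset$.

Such an automaton is determined by $b$, the cycle type, the state $v$, one binary choice, and $(k-1)n^2$ further bits. These bits give $F$ and the non-$a$ entries outside $C(b,v)$. Let $\ell$ be the distance from $q_0$ to $v$ if $v$ is on the path, and $\ell=0$ otherwise. There are at most $m+1$ choices of $v$ for each $\ell$. Since $a^{-j}T'=\{v\}$, the column $C$ has at most one element on the cycles, and misses $\ell$ consecutive states of the path. The probability that such a column exists is at most $kn^2(m+1)2^{-m-\ell}$. By \eqref{eq.sum}, this family has at most $e^{O(\sqrt{\log n})}2^{(k-1)n^2}$ members.

\smallskip\noindent\emph{Case 3b: $k=2$ with $\Lambda'=P$ and $\Lambda=P'\cup\{u\}$, $u\notin P'$.}
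All $a$-predecessors of $P$ lie in $P$. By Lemmas~\ref{lem.facts}(b) and \ref{lem.private}(ii), the $b$-columns of $P$ are contained in $\{u\}$. As the automaton is not stuck, $u\notin P$ and there is a transition $(u,b,x)$ with $x\in P$.

Suppose that $x'\in P'$. Its private column is the $a$-column of a state of $\Lambda\setminus P'=\{u\}$. Then $u\in P'a$, against Lemma~\ref{lem.facts}(b). So $P'=\emptyset$.

Let $Q'=Q\setminus P=U'_b$. Every state of $Q'\setminus\{u\}$ has a private column, which must be the $a$-column of a state of $Q'$. So on $Q'$ the matrix $M_a$ consists of a path from some state $y$ to $u$, some cycles, and possibly transitions entering $y$. By $(\dagger)$ the path is long, and neither $u$ nor $u^-$ is an $a$-predecessor of $y$.

Now consider private rows, for $U_b=Q\setminus\{u\}$. If $p\in Q'$ is an $a$-predecessor of $y$, its $a$-row contains both $y$ and $p^+\in U_b$, so it is private for neither. No light $a$-row meets $P$. Thus $y$ and the states of $P$ must find their private rows among $I$ and $R(u,b)$. The latter contains $x$. Hence $P=\{x\}$, $q_0=y$ and $R(u,b)\subseteq\{x,u\}$. Finally, no $p\in Q'$ is an $a$-predecessor of $y$, since $p^+$ would have no private row.

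Such an automaton is determined by the cycle type, one binary choice, and $(n-1)^2+2n=n^2+1$ further bits. These bits give $F$, the row $R(x,a)$, and the $b$-entries outside the row of $u$ and the column of $x$. Since $T\subseteq\{x\}$, the column $C$ has no element on the cycles. If these have $m$ states, such a column exists with probability at most $2n\,2^{-m}$. By \eqref{eq.sum}, this family has at most $e^{O(\sqrt{\log n})}2^{n^2}$ members.

The cases are exhaustive, and the proposition follows.
\end{proof}

\section{Algorithmic consequences}\label{sec.alg}

Let $\mathcal L_{k,n}$ be the set of languages counted by $G_k(n)$. By Theorem~\ref{thm.main} and Lemma~\ref{lem.std}, choosing a letter $a$ and then an $a$-standard automaton, both uniformly, yields a language whose law is within total variation distance $n^{-1+o(1)}$ of the uniform law on $\mathcal L_{k,n}$. This gives an asymptotically uniform random generator running in time $O(n^2)$. It also reduces questions about almost all languages to questions about $k-1$ random matrices. Because the proof uses the regularity lemma, these statements say nothing about small $n$.

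\begin{corollary}
There is a polynomial-time algorithm which, for almost every $L\in\mathcal L_{k,n}$, computes the minimal nondeterministic automaton of $L$ from any automaton accepting $L$.
\end{corollary}

\begin{proof}
For almost every $a$-standard automaton, $(n,a,1)$ is present, and $a$ is the only letter $c$ such that $c^2$ and $c^3$ are not both accepted. The two shortest accepted words of $a^*$ give $f$ and $n$. The remaining transitions are read off from $(k-1)n^2+1$ membership tests, as in Lemma~\ref{lem.std}.
\end{proof}

The algorithm does not certify its output. Recall that the problem is PSPACE-hard in the worst case \cite{JR}.

\begin{corollary}
Almost every $L\in\mathcal L_{k,n}$ is accepted by a deterministic automaton with $O(n^4)$ states.
\end{corollary}

\begin{proof}
Almost every $a$-standard automaton contains the full $a$-cycle and satisfies \eqref{eq.rot}. Then $Iw=Q$ whenever $w$ has at least two non-$a$ letters. For every set $S$ we have $S\subseteq Sa^n$, so the sets $Sa^i$ take at most $n(n+1)$ values. Hence there are $O(n^4)$ sets of the form $Ia^i$ or $Ia^ica^j$.
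\end{proof}

In the worst case, determinization requires $2^n$ states \cite{MF}.

\begin{corollary}
The VC-dimension of $\mathcal L_{k,n}$ lies between $(k-1)n^2$ and $(k-1)n^2+\log_2n+O(1)$.
\end{corollary}

\begin{proof}
The words $a^ica^j$ of Lemma~\ref{lem.std} are shattered, and the dimension is at most $\log_2G_k(n)$.
\end{proof}

The lower bound is due to Ishigami and Tani \cite{IT}, whose upper bound is $kn^2$.

\end{document}
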